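\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deph}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cat}[1]{\mathsf{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Probability, possibility, compactness:\\ The structure of commutative monads and the support as a gluing map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how probability can occur inside a commutative affine monad on compact Hausdorff spaces. Every such monad which satisfies Kolmogorov extension and has couplings is assembled from copies of the Radon monad and one further monad $\Pi$ that contains no probability. The only constraint between the pieces is that each measure is supported in a closed set determined by the $\Pi$-component. If there is a fair coin, then on finite sets $\Pi$ consists of distributions with weights in a compact semiring, such as Boolean, tropical or $p$-adic weights. Our hypotheses mention neither real numbers nor any order or addition. We deduce an axiomatic characterization of the Radon monad, and show that pairs of a closed set and a measure supported in it form the initial monad with fair dice and Kolmogorov extension. On $\cat{Top}$, we characterize the monad of normalized continuous valuations as a terminal object.
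\end{abstract}

\tableofcontents

\section{Introduction}

Commutative affine monads have become a standard description of random choice. Commutativity is Fubini's theorem, affineness is normalization, and together they make the Kleisli category a Markov category \cite{fritz}. These axioms admit much more than probability. They also hold for nonempty closed subsets, and for distributions with weights in any commutative semiring.

Fritz, Perrone and Rezagholi \cite{fpr} developed the hyperspace monad $H$ and the valuation monad $V$ side by side, and connected them by proving that the support is a morphism of monads $V\to H$. Their work suggests two converse questions. What singles out probability among commutative monads? And can probability be tied to another such monad by anything other than its support?

In this paper, we answer both questions for compact monads. Let $T$ be a commutative affine monad on the category $\cat{CHaus}$ of compact Hausdorff spaces, satisfying Kolmogorov extension and having couplings. Our main result (Theorem~\ref{mainmonad}) is an isomorphism
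\[
 TX\;\cong\;\bigl\{(\kappa,(\mu_i)_{i\in I})\in \Pi X\times (PX)^I \;:\; \supp\mu_i\subseteq\sigma_i(\kappa)\text{ for all }i\bigr\}.
\]
Here $P$ is the Radon monad, the $\sigma_i(\kappa)$ are closed subsets of $X$, and $\Pi$ is a quotient monad in which finite probability does not occur even as a subquotient. On finite sets the statement needs only compactness, commutativity and affineness (Theorem~\ref{main}). If $T$ has a fair coin, then the weights of $\Pi$ lie in a compact semiring. One can read this as an analogue of Ostrowski's theorem, with probability as the archimedean case and the hyperspace among the non-archimedean ones.

There are three consequences. The space $T2$ is a monoid under the conjunction of independent events, and $T$ is the Radon monad exactly when this monoid is connected and has just two idempotents. Next, the closure of the graph of the support morphism is the initial monad with fair dice and Kolmogorov extension. Finally, normalized continuous valuations form the terminal probability monad on $\cat{Top}$, for a definition of ``probability monad'' that involves no numbers.

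Derivations of probability from axioms go back to Cox \cite{cox}, who took plausibilities to be real numbers. Dubois, Pap and Prade \cite{dpp} also work with weights in $[0,1]$, and find mixtures that are possibilistic below a threshold and probabilistic above it. These are one-dimensional instances of our gluing. Westerbaan, Westerbaan and van de Wetering \cite{www} obtain the real numbers from complete effect monoids, whose addition is assumed to be cancellative and positive. This excludes both hyperspaces and $p$-adic weights. Building on Escard\'o and Simpson \cite{es}, Rischel \cite{rischel} characterizes finite and standard Borel probability as initial among Markov categories with a coin and further infinitary structure. Our theorem describes every monad in its class, and to our knowledge no result of this kind was known. It leaves $\Pi$ as a parameter, and it does not cover unnormalized monads.

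In Section~\ref{sec:theories}, we introduce compact theories, which record the values of a monad on finite sets, and state the structure theorem. In Section~\ref{sec:coin}, we construct a semiring of weights from a fair coin and split it into infinitesimal and real parts. In Section~\ref{sec:glue}, we remove the coin by localization and prove the structure theorem. Sections~\ref{sec:chaus} and~\ref{sec:top} treat monads on $\cat{CHaus}$ and on $\cat{Top}$. Appendix~\ref{app} lists the facts from topological algebra that we use.

\section{Compact theories}\label{sec:theories}

The finitary part of a commutative affine monad has been studied under several names. In universal algebra it is the clone of a variety of \emph{modes} \cite{modes}, and it is a special case of a generalized ring in the sense of Durov \cite{durov}. We equip it with a compact topology. Throughout, compact spaces are Hausdorff, algebraic operations on them are jointly continuous, and semirings are commutative, with $0=1$ allowed.

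\subsection{From monads to theories}

\begin{deph}[Compact theory]
A \emph{theory} $T$ consists of sets $T_n$ for $n\ge1$, variables $x_1,\dots,x_n\in T_n$, and substitution maps
\[
 T_n\times (T_k)^n\longrightarrow T_k,\qquad (t,s^1,\dots,s^n)\longmapsto t(s^1,\dots,s^n),
\]
which are associative and have the variables as units. We always require the following.
\begin{enumerate}
\item \emph{Affineness:} $t(x,\dots,x)=x$ for every $t$.
\item \emph{Commutativity:} for all $s\in T_n$ and $t\in T_k$,
\[
 s\bigl(t(x_{11},\dots,x_{1k}),\dots,t(x_{n1},\dots,x_{nk})\bigr)
 =t\bigl(s(x_{11},\dots,x_{n1}),\dots,s(x_{1k},\dots,x_{nk})\bigr).
\]
\end{enumerate}
The theory is \emph{compact} if the $T_n$ are compact spaces and substitution is continuous. Morphisms of compact theories are continuous and preserve variables and substitution.
\end{deph}

An element of $T_n$ is both an $n$-ary operation and a distribution on $n$ outcomes. Renaming variables is pushforward, and the two sides of (b) are the two ways of forming a product distribution. In particular, the $N$-fold product $t^{\otimes N}$ is invariant under permutations of its factors. The quotient of a compact theory by a closed congruence is again a compact theory. In an expression such as $g(s,y)$ with $s\in T_n$, the letter $y$ denotes a fresh variable.

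A commutative monad $T$ on $\cat{CHaus}$ with $T1=1$ gives a compact theory with $T_n=T\{1,\dots,n\}$. Substitution is Kleisli extension, and it is jointly continuous because of the strength. In the same way the theory acts continuously on every $TX$, and all Kleisli extensions preserve this action.

\begin{eg}
For a semiring $R$, the theory $D_R$ consists of the vectors $(r_1,\dots,r_n)\in R^n$ with sum $1$, under matrix multiplication. We call the entries \emph{weights}. If $R$ is compact, then so is $D_R$.
\begin{enumerate}
\item The theory of probability $\Delta:=D_{[0,\infty)}$ is compact, although its semiring is not.
\item A \emph{scale} is a compact semiring $L$ with $1+a=1$ for all $a$. Its addition is idempotent, and we write $a\le b$ for $a+b=b$. The elements of $D_L$ are possibility distributions. An example is $([0,1],\max,\cdot)$. The Boolean scale gives the theory $H^+$ of nonempty finite subsets.
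\item The $p$-adic integers give a compact theory $D_{\Z_p}$ with negative weights.
\end{enumerate}
\end{eg}

\subsection{Coins, dice and idempotents}

\begin{deph}[Fair dice]
An \emph{$n$-sided die} is an element of $T_n$ that is invariant under cyclic permutation of the variables. A \emph{fair coin} is a two-sided die. A theory \emph{has dice} if it has an $n$-sided die for every $n$.
\end{deph}

The set $T_2$ is a monoid under
\[
 (p\cdot q)(x,y):=p(q(x,y),y),
\]
with unit $1:=x$ and zero $0:=y$. It is commutative, since $y=q(y,y)=p(y,y)$ lets us apply commutativity of $T$. In $D_R$, the first weight of $p\cdot q$ is the product of the first weights. We write $\bar p(x,y):=p(y,x)$. We call $p$ a \emph{band} if both $p$ and $\bar p$ are idempotent, that is, if
\[
 p(p(x,y),y)=p(x,y)=p(x,p(x,y)).
\]

\begin{lemma}\label{bands}
The bands of a compact theory form a closed submonoid of $T_2$. Every band $*$ is associative, and
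\begin{equation}\label{sim}
 s\sim t\quad:\Longleftrightarrow\quad s*t=t\ \text{ and }\ t*s=s
\end{equation}
defines a closed congruence on $T$.
\end{lemma}

\begin{proof}
Closedness is clear. Let $p,q$ be bands, and put $Q=q(x,y)$ and $r=p\cdot q=p(Q,y)$. Then $r$ is idempotent, and $q(x,r)=p(q(x,Q),q(x,y))=Q$. Hence $r(x,r)=p(Q,p(Q,y))=r$, so $r$ is a band.

Writing $*$ as juxtaposition, we have
\[
 (xy)w=(xy)((xy)w)=((xy)y)((xy)w)=((xy)(xy))(yw)=(xy)(yw).
\]
The mirror image of this computation gives $x(yw)=(xy)(yw)$. Associativity makes $\sim$ transitive. The equations in \eqref{sim} are stable under substitution, and by commutativity also under the operations of $T$.
\end{proof}

\subsection{Gluing along the support}

\begin{deph}[Gluing]
Let $\Pi$ be a compact theory, and for $i\in I$ let $\rho_i:\Pi\to D_{L_i}$ be a morphism, where $L_i$ is a scale. Suppose that the sets of \emph{fully possible outcomes}
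\[
 \sigma_i(\kappa):=\{j:\rho_i(\kappa)_j=1\}
\]
are nonempty. The \emph{glued theory} consists of the elements $(\kappa,(\mu_i))$ of $\Pi\times\Delta^I$ such that $\supp\mu_i\subseteq\sigma_i(\kappa)$ for all $i$.
\end{deph}

This condition is closed, and it is stable under substitution because $1\cdot1+a=1$ in a scale. Hence the glued theory is a compact theory.

\begin{eg}\label{G}
Gluing $H^+$ to one copy of $\Delta$ along the identity gives the theory $G$ of pairs $(C,\mu)$ with $\supp\mu\subseteq C$. It is the closure of the graph of $\supp:\Delta\to H^+$.
\end{eg}

A \emph{real point} of a compact theory is a surjective morphism to $\Delta$. We call a compact theory \emph{non-archimedean} if none of its closed subtheories has a real point.

\begin{thm}[Structure theorem]\label{main}
Let $T$ be a compact theory, and let $(\chi_i)_{i\in I}$ be its real points. There are a non-archimedean quotient $\pi:T\to\Pi$, scales $L_i$, and morphisms $\rho_i:\Pi\to D_{L_i}$ such that $(\pi,(\chi_i))$ is an isomorphism from $T$ onto the glued theory.

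If $T$ has a fair coin, then $\Pi$ embeds into $D_K$ for a compact semiring $K$. If $T$ has dice, then $K$ can be taken to be a scale.
\end{thm}

The proof occupies the next two sections.

\section{Theories with a fair coin}\label{sec:coin}

Representations of modes in semimodules have a long history, see Je\v zek and Kepka \cite{jk}, Kearnes \cite{kearnes}, and the monograph \cite{modes}. Our first step is in that tradition. The analysis of the real weights by idempotents is modelled on \cite{www}. The new ingredient is the compact ideal of infinitesimal weights, which vanishes in the setting of \cite{www}.

In this section, $T$ is a compact theory with a fair coin $m$.

\subsection{The semiring of weights}

\begin{prop}\label{weights}
There are a semiring $R$ in which $2$ is invertible and an injective morphism of theories $T\to D_R$, written $t\mapsto(t_1,\dots,t_n)$. Every element of $R$ has the form $2^kp_1$ with $p\in T_2$.
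\end{prop}

\begin{proof}
Let $R$ be the commutative monoid obtained from $T_2$ by inverting $m$. Commutativity and affineness give $t(q\cdot p^1,\dots,q\cdot p^n)=q\cdot t(p^1,\dots,p^n)$. Hence the operations of $T$ act on $R$ by
\[
 t(p^1/m^k,\dots,p^n/m^k):=t(p^1,\dots,p^n)/m^k,
\]
and they commute with multiplication by elements of $R$. Put $a+b:=m(a,b)/m$. This operation is commutative, has unit $0$, and satisfies $(a+b)+(c+d)=(a+c)+(b+d)$, so it is associative. Thus $R$ is a semiring, with $m=1/2$.

Every $t\in T_n$ commutes with $m$ and therefore acts $R$-linearly. Its coefficients are $t_j:=t(0,\dots,0,1,0,\dots,0)$, with $1$ in position $j$, and their sum is $t(1,\dots,1)=1$. This defines the morphism, and $p_1$ is the image of $p\in T_2$ in $R$.

For injectivity, let $m_k:=m^{\otimes k}$, an operation with $2^k$ arguments. It is totally symmetric. For $k=2$ this follows from symmetry of $m$ and commutativity. Inductively, $m_{k+1}$ is invariant under permutations within each half of its arguments and under the exchange of the two middle quarters, and these generate all permutations.

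Suppose that $s,t\in T_n$ have the same weights. Then for some $N$ and all $j$,
\[
 m^N\bigl(s(y,\dots,x_j,\dots,y),y\bigr)=m^N\bigl(t(y,\dots,x_j,\dots,y),y\bigr).
\]
Choose $2^k\ge n$ and apply $m_k$ to these $n$ equations, filling the remaining arguments with $y$. We have $m_k(x,y,\dots,y)=m^k(x,y)$, so commutativity turns the result into
\[
 m_l(s,y,\dots,y)=m_l(t,y,\dots,y),\qquad l=N+k.
\]
Now evaluate $m_{l+1}$ on arguments from $\{s,t\}$. Any one argument $s$ can be replaced by $t$: at least $2^l-1$ of the other arguments coincide, and we move them into the same half as the given one. Therefore $s=m_{l+1}(s,\dots,s)=m_{l+1}(t,\dots,t)=t$.
\end{proof}

From now on we identify an element of $T$ with its weight vector. An $n$-sided die has all weights equal to $1/n$, so it is unique if it exists.

Let $B\subseteq R$ be the set of all weights, which is the image of $T_2$. It contains the dyadic numbers in $[0,1]$ and is closed under products and averages. For $p,q\in T_2$ we have
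\begin{equation}\label{kernel}
 p_1=q_1\quad\Longleftrightarrow\quad m\cdot p=m\cdot q.
\end{equation}
Indeed, $m\cdot p=(p_1/2,(p_2+1)/2)$, and $p_1=q_1$ implies $p_2+1=p_2+p_1+q_2=1+q_2$. Hence $B$ is the quotient of $T_2$ by a closed relation. It is a compact space on which products and averages are continuous, and $T_n\to B^n$ is an embedding.

We transport this topology to the sets $2^kB$, whose union is $R$. Halving is continuous and injective on $B$, so each $2^kB$ is a closed subspace of the next. All limits in $R$ will be taken inside one of these compact sets, where sums and products are continuous.

\subsection{Infinitesimal weights}

\begin{lemma}\label{efz}
There are $e,f,z\in B$ with the following properties.
\begin{enumerate}
\item The pair $(e,f)\in T_2$ is a cluster point of $(m^n)$, and $e^2=e$.
\item The ideal $K:=eR$ is a compact semiring with unit $e$, and it contains $\bigcap_k2^{-k}B$.
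\item The element $z$ is a cluster point of $(ne)_{n\ge1}$ in $K$, and for all $r\in R$,
\[
 z=z+z=z^2=ef=z+zr,\qquad f=f+z=f^2.
\]
\end{enumerate}
In particular, $zR$ is a scale with unit $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cluster}, the cluster points of $(2^{-n})$ in $B$ form a group $\Gamma$. Let $e$ be its identity. Passing to a subnet of $m^n=(2^{-n},1-2^{-n})$ gives $f$ as in (a), and $e+f=1$.

The group $\Gamma$ contains $e/2$, and hence its inverse $2e$. Thus $2^ke\in B$ for all $k$, so $K=eB$ is compact. If $r=2^{-k}b_k$ with $b_k\in B$ for all $k$, a convergent subnet gives $r\in eB$. This proves (b).

The cluster points of $(ne)$ form an additive group $Z\subseteq K$. Let $z$ be its identity. The powers $2^ne$ of $2e$ cluster at an idempotent of $\Gamma$, which must be $e$. So $e\in Z$. Consequently $e+z=e$, and $e+e'=z$ for some $e'\in Z$. From $z+z=z$ we get $z\cdot ne=z$, and in the limit $z^2=z$.

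We also get $zd=z$ for every positive dyadic $d$. Since $1+z=f+e+z=1$, we have $d+z=d$, and in the limit $f+z=f$ and $zf=z$. Adding $e'$ to $e+ef=e$ gives $z+ef=z$, while multiplying $f+z=f$ by $e$ gives $ef+z=ef$. Hence $ef=z$. It follows that
\[
 f=f(e+f)=z+f^2=f(z+f)=f^2.
\]
Finally, every $b\in B$ satisfies $b+b'=1$ for some $b'$. Then $z+zb=zb'+zb+zb=z$, and $z\cdot2^kb=zb$.
\end{proof}

\subsection{Real weights}

\begin{prop}\label{real}
There is a family of semiring homomorphisms $\chi_i:R\to[0,\infty)$, $i\in I$, continuous on $B$ and vanishing on $K$, with the following properties.
\begin{enumerate}
\item We have $\chi_i(r)=\chi_i(s)$ for all $i$ if and only if $fr+z=fs+z$.
\item The map $(\chi_i):B\to[0,1]^I$ is surjective.
\item The morphisms $T\to\Delta$ are exactly those induced by the $\chi_i$, and they are all surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Because $z+zr=z$, the relation $fr+z=fs+z$ is a semiring congruence, and it is closed on $B$. Let $A$ be the quotient and $E\subseteq A$ the image of $B$. We topologize $E$ and the sets $2^kE$ as before. The element $e$ vanishes in $A$, and hence so does every cluster point of $(2^{-n})$. Thus $2^{-n}\to0$ in $E$. By compactness, every neighborhood of $0$ contains $2^{-n}E$ for large $n$.

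\emph{Cancellation.} If $a+c=b+c$, then $na+c=nb+c$ by induction. So $a+2^{-n}c=b+2^{-n}c$, and in the limit $a=b$.

\emph{Order.} Write $a\le b$ if $b=a+c$ for some $c\in A$. We claim that $E=\{a:a\le1\}$. One inclusion is clear. Suppose that $a+a'=1$. For large $k$, choose $p,q\in T_2$ whose first weights have images $2^{-k}a$ and $2^{-k}a'$. The weights of $m(p(x,y),q(x',y))$ in $A$ are $(da,da',w)$, where $d=2^{-k-1}$ and, by cancellation, $w=1-d$. Repeatedly substituting this operation for its own variable $y$ shows that $(1-w^N)a\in E$. Since $w^N\to0$, we obtain $a\in E$.

In particular, if $a\le2^{-n}$ for all $n$, then $a\in\bigcap_n2^{-n}E=\{0\}$. Together with cancellation, this makes $\le$ a partial order. By compactness of $E$, the order is closed on $E$ and the map $a\mapsto1-a$ is continuous.

\emph{Atoms.} The idempotents of $E$ form a compact Boolean algebra, which is atomic by Theorem~\ref{strauss}. Let $I$ be its set of atoms. The increasing net of finite sums of distinct atoms converges, by Lemma~\ref{pospace}, to an idempotent above all atoms, and therefore to $1$. Hence every $a\in A$ is determined by the elements $ia$ for $i\in I$.

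We show that each $iA$ is totally ordered. It suffices to compare $a,b\in iE$. Let $c$ be a maximal common lower bound, and write $a=c+a'$ and $b=c+b'$. Then $c+a'b'$ is also a common lower bound, so $a'b'=0$. The decreasing sequence $(1-a')^n$ converges to an idempotent $p$ with $pa'=0$ and $pb'=b'$. We have $a'=ia'$ and $b'=ib'$, since $a',b'\le i$. As $i$ is an atom, either $pi=i$, and then $a'=0$, or $pi=0$, and then $b'=0$.

\emph{Coordinates.} For $a\in iA$, let $\varphi_i(a)$ be the supremum of the dyadic $d\ge0$ with $di\le a$. Since $iA$ is totally ordered and $d\mapsto di$ is strictly increasing, this is also the infimum of the dyadic $d$ with $a\le di$. Squeezing between dyadics shows that $\varphi_i$ preserves sums and products. It is injective: if $a\le b$ have the same value, then $b-a\le2^{-n}$ for all $n$. It is continuous on $iE$ because the order is closed. Hence $\varphi_i(iE)=[0,1]$.

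Define $\chi_i(r):=\varphi_i(ia)$, where $a$ is the class of $r$ in $A$. This gives (a). The image of $B$ in $[0,1]^I$ is compact and contains all finitely supported families, which gives (b).

For (c), a morphism $T\to\Delta$ preserves the coin. Its image is closed and contains all dyadic distributions, so it is surjective. It induces a homomorphism $\chi:R\to[0,\infty)$ that is continuous on $B$. Then $\chi(e)=\chi(z)=0$ and $\chi(f)=1$, so $\chi$ factors through $A$. By continuity it sends some atom $i$ to $1$, and by monotonicity it then equals $\chi_i$.
\end{proof}

\subsection{The embedding theorem}

It remains to rule out real numbers at an infinitesimal level, as they occur in lexicographic probability. We do so by repeating a rare event until it happens. The same construction gives the ceiling operation of \cite{www}.

\begin{lemma}\label{amplify}
For every $b\in B$ there is $(u,w)\in T_2$ with $zu=zb$ and $bw\in K$.
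\end{lemma}

\begin{proof}
Choose $p=(b,c)\in T_2$. Under $p^{\otimes n}$, the events of at least one success and of no success have weights
\[
 u_n=b(1+c+\dots+c^{n-1})\qquad\text{and}\qquad c^n.
\]
By Lemma~\ref{efz}(c), $zu_n=zb$. The event of exactly one success has weight $nbc^{n-1}$, which therefore lies in $B$. Taking $n=2^k$, we find that $bc^N\in2^{-k}B$ for all $N\ge2^k$. By Lemma~\ref{efz}(b), any cluster point of $(u_n,c^n)$ is as required.
\end{proof}

\begin{thm}\label{embed}
The homomorphism $r\mapsto(er,(\chi_i(r))_i)$ is injective on $R$. Hence $T$ is a closed subtheory of $D_K\times\Delta^I$. If $T$ has dice, then $K$ is a scale.
\end{thm}

\begin{proof}
Let $r,s$ have the same image. After scaling we may assume that $r,s\in B$. Put $a:=zr$, which equals $zs$ because $z=ze$. Apply Lemma~\ref{amplify} to $r$ and to $s$, obtaining $(u',w')$ and $(u'',w'')$, and put $u=u'+w'u''$ and $w=w'w''$. Then
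\[
 u+w=1,\qquad zu=a+aw'=a,\qquad rw,\,sw\in K.
\]
In particular $frw=ferw=aw$. Therefore
\[
 fr=(f+z)r=fru+aw+a=fru+a=(fr+z)u.
\]
Likewise $fs=(fs+z)u$, so $fr=fs$ by Proposition~\ref{real}(a). Hence $r=er+fr=es+fs=s$.

If $T$ has dice, then $e/n\in K$ for all $n\ge1$. Choose a net of integers along which $ne\to z$ and $e/n$ converges, say to $c$. Then $zc=e$, and so $z=ze=z^2c=e$. Thus $K=zR$ is a scale.
\end{proof}

\section{The support as a gluing map}\label{sec:glue}

Now let $T$ be an arbitrary compact theory. It need not have a fair coin, even if it has a real point. Von Neumann's procedure for simulating a fair coin \cite{vn} still gives a coin that may fail to return an answer. We localize at the event that it succeeds, and apply Section~\ref{sec:coin} there.

\subsection{Localization at an idempotent}

\begin{lemma}\label{localize}
Let $g\in T_2$ be idempotent. The relation $g(s,y)=g(t,y)$ is a closed congruence on $T$, whose quotient we denote by $T_g$. If some $c\in T_3$ satisfies
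\[
 c(x,x',y)=c(x',x,y)\qquad\text{and}\qquad c(x,x,y)=g(x,y),
\]
then $d:=c(x,x',x)$ is a fair coin in $T_g$.
\end{lemma}

\begin{proof}
Let $T'_n$ be the set of those $v(x_1,\dots,x_n,y)\in T_{n+1}$ with
\[
 g(v,y)=v\qquad\text{and}\qquad v(x,\dots,x,y)=g(x,y).
\]
We substitute into the first $n$ arguments, keeping $y$ fixed, and take the $g(x_j,y)$ as variables. The identity $v(g(x_1,y),\dots,g(x_n,y),y)=g(v,y)$ and the idempotence of $g$ show that $T'$ is closed under substitution and satisfies the unit laws. It is affine by definition, and it inherits commutativity and compactness. The map $\lambda(s):=g(s,y)$ is a morphism $T\to T'$, and its kernel is the relation in question.

The element $g(c,y)$ is a fair coin of $T'$, so $T'\subseteq D_R$ by Proposition~\ref{weights}. Write $\lambda(g)=(\gamma,\gamma')$. Then $\gamma^2=\gamma$ and $\lambda(c)=(\gamma/2,\gamma/2,\gamma')$. The element $g(d,y)\in T_3$ is therefore mapped to
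\[
 (\gamma/2+\gamma\gamma',\ \gamma/2,\ \gamma').
\]
Since $\gamma+\gamma\gamma'=\gamma(\gamma+\gamma')=\gamma$, the first entry equals $\gamma/2$. Thus $g(g(d,y),y')$ is symmetric in $x$ and $x'$. Setting $y'=y$ proves the claim.
\end{proof}

The next proposition provides an operation $g(u,t)$ which overwrites one real coordinate of $t$ by that of $u$.

\begin{prop}\label{local}
Let $\chi$ be a real point of $T$. There are an idempotent $g\in T_2$, a scale $L$ and a morphism $\rho:T\to D_L$ with the following properties.
\begin{enumerate}
\item We have $g(s,y)=g(t,y)$ if and only if $\chi(s)=\chi(t)$ and $\rho(s)=\rho(t)$.
\item We have $\chi(g)=(1,0)$ and $\rho(g)=(1,1)$.
\item If $\chi(t)_j>0$, then $\rho(t)_j=1$.
\item Every other real point sends $g$ to $(0,1)$.
\item The operation $g$ is a band.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N:=\{q\in T_2:\chi(q)=(1,0)\}$, a compact monoid, and let $g$ be its least idempotent. By Lemma~\ref{cluster}, for each $q\in N$ the powers of $g\cdot q$ cluster at $g$, and $q'\cdot q=g$ for some $q'\in N$.

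Choose $p$ with $\chi(p)=(1/2,1/2)$. The operation $p(p(y,x),p(x',y))$ is symmetric in $x$ and $x'$. Substitute it repeatedly for its own variable $y$, and take a cluster point $v$. Then $v$ is symmetric in $x$ and $x'$, and $q:=v(x,x,y)$ lies in $N$. With $q'$ as above, $c:=q'(v,y)$ satisfies the hypothesis of Lemma~\ref{localize}. Hence $T_g$ has a fair coin $m$. The morphism $\chi$ factors through $T_g$, to which we now apply the notation of Section~\ref{sec:coin}.

Let $(\gamma,\gamma')$ be the weights of $g$ in $T_g$. If $g(g(s,y),y')=g(g(t,y),y')$ in $T$, then $g(s,y)=g(t,y)$. In terms of weight vectors in $T_g$, this says that $\gamma s=\gamma t$ implies $s=t$. Since $\gamma^2=\gamma=\gamma+\gamma\gamma'$, it applies to $s=m\cdot g$ and $t=m$, and gives $\gamma=1$. Consequently,
\begin{equation}\label{recurrent}
 \text{if $b\in B$ and $\chi(b)=1$, then the powers of $b$ cluster at $1$.}
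\end{equation}
Taking $b=f$ gives $f=1$. Hence $e=ef=z$, and $L:=K$ is a scale. By \eqref{recurrent} and Proposition~\ref{real}(b) and (c), $\chi$ is the only real point of $T_g$. Let $\rho$ be the composite $T\to T_g\to D_L$. Then (a) is Theorem~\ref{embed}.

For (b), lift $(f,e)=(1,z)$ to an element $q\in N$. All powers of $g\cdot q$ are mapped by $\rho$ to $(1,1)$, and hence so is $g$.

For (c), let $b\in B$ with $\chi(b)>0$, and take $(u,w)$ as in Lemma~\ref{amplify}. Since $\chi(bw)=0$, we have $\chi(u)=1$. We also have $zu^n\le zu$ for $n\ge1$, so \eqref{recurrent} gives $zb=zu=z$.

For (d), a real point sends $g$ to $(0,1)$ or $(1,0)$. In the second case it factors through $T_g$, and so equals $\chi$.

For (e), put $Q=g(x,y)$. By (b), the elements $g(x,Q)$ and $Q$ have the same images under $\chi$ and $\rho$. By (a),
\[
 g(x,Q)=g(g(x,x),g(Q,y))=g(g(x,Q),Q)=g(Q,Q)=Q.\qedhere
\]
\end{proof}

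\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For each real point $\chi_i$, choose $g_i$ and $\rho_i$ as in Proposition~\ref{local}, to whose properties (a)--(e) we refer. Let $*$ be a cluster point of the net of products $\prod_{i\in F}\bar g_i$, indexed by the finite subsets $F\subseteq I$. For $F=\{1,\dots,k\}$, this product is the operation
\begin{equation}\label{product}
 (s,t)\longmapsto g_1(t,g_2(t,\dots g_k(t,s)\dots)).
\end{equation}
By (e) and Lemma~\ref{bands}, $*$ is a band, and $*\cdot\bar g_i=*$ for all $i$. Let $\pi:T\to\Pi$ be the quotient by the congruence \eqref{sim}.

By (b), (c) and (d), the first weight of $\rho_i(\bar g_j)$ is $1$ for all $i$ and $j$. So the first weight of $\rho_i(*)$ is $1$, and $s*t=t$ implies $\rho_i(s)\le\rho_i(t)$. Hence $\rho_i$ factors through $\Pi$. By (c), the map $(\pi,(\chi_i))$ takes values in the glued theory.

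\emph{Injectivity.} Suppose that $s\sim t$ and $\chi_i(s)=\chi_i(t)$ for all $i$. By (a), we may replace $t$ by $s$ throughout \eqref{product}, whose value is therefore $s$. Thus $t=s*t=s$.

\emph{Surjectivity.} We first show that
\begin{equation}\label{overwrite}
 \rho_i(u)\le\rho_i(t)\quad\Longrightarrow\quad g_i(u,t)\sim t.
\end{equation}
Put $t'=g_i(u,t)$. Idempotence gives $g_i(t',t)=t'$. Associativity, (a) and (b) give
\[
 g_i(t,t')=g_i(g_i(t,u),t)=g_i(t,t)=t.
\]
Since $*=*\cdot\bar g_i$, we obtain $t*t'=g_i(t',t)*t'=t'$, and similarly $t'*t=t$.

Now let $(\kappa,(\mu_i))$ belong to the glued theory, and choose $t$ with $\pi(t)=\kappa$. Given $i$, choose $u$ with $\chi_i(u)=\mu_i$ which involves only the variables in $\supp\mu_i$. Then $\rho_i(u)\le\rho_i(t)$. By \eqref{overwrite}, (b) and (d), replacing $t$ by $g_i(u,t)$ changes its $i$-th coordinate to $\mu_i$ and fixes $\kappa$ and all other coordinates. Thus any finitely many coordinates can be prescribed, and by compactness all of them can.

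\emph{The quotient is non-archimedean.} A real point of $\Pi$ would make some $\chi_i$ factor through $\pi$. This is impossible: if $\chi_i(t)=(1/2,1/2)$, we have just seen that $\chi_i$ takes every value on the class of $t$.

Suppose that a closed subtheory $\Pi'\subseteq\Pi$ has a real point $\chi$. Choose $g$ and $c$ in $\Pi'$ as in the proof of Proposition~\ref{local}. Then $\Pi'_g$ is a closed subtheory of $\Pi_g$, and both have the same fair coin $m$. As a quotient of $\Pi$, the theory $\Pi_g$ has no real point. Theorem~\ref{embed} then gives $e=1$ in its semiring, so $m\cdot(e,f)=m$ by \eqref{kernel}. But $(e,f)$ is a cluster point of $(m^n)$, so it lies in $\Pi'_g$, and $\chi$ sends it to $(0,1)$. This gives the contradiction $0=1/2$.

The last two assertions follow by applying Theorem~\ref{embed} to $\Pi$.
\end{proof}

\subsection{Consequences for theories}

\begin{thm}[Characterization of probability]\label{char}
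Let $T$ be a compact theory.
\begin{enumerate}
\item $T$ is isomorphic to a power of $\Delta$ if and only if there is $p\in T_2$ with $p^n\to0$ and $\bar p^{\,n}\to0$.
\item $T$ is isomorphic to $\Delta$ if and only if $T_2$ is connected and has exactly two idempotents.
\end{enumerate}
\end{thm}

\begin{proof}
Both conditions are clearly necessary.

(a) We extract a coin by rotating strings of tosses, a device also used by Dijkstra \cite{dijkstra}. For $N=2^k$, every nonconstant binary string of length $N$ has an orbit of even size under the cyclic shift. Label each such orbit alternately by $x$ and $x'$, and label the two constant strings by $y$. The pushforward $c_N(x,x',y)$ of $p^{\otimes N}$ is symmetric in $x$ and $x'$, because $p^{\otimes N}$ is shift invariant. Moreover,
\[
 c_N(y,y,x)=p(p^{N-1},\bar p^{\,N-1})\longrightarrow p(0,0)=y.
\]
A cluster point of $(c_N)$ thus satisfies the hypothesis of Lemma~\ref{localize} with $g=1$, and $T$ has a fair coin.

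Write $p=(a,b)$. Expanding $e=e(a+b)^{2n}$ gives $e\in a^nK+b^nK$. Since $K$ is compact and $a^n,b^n\to0$, we get $e=0$. So $T\subseteq\Delta^I$ by Theorem~\ref{embed}, and $T_2=\Delta_2^I$ by Proposition~\ref{real}(b). The binary operations generate $\Delta^I$.

(b) Let $U\subseteq T_2$ be the group of invertible elements, which is closed by compactness. By Lemma~\ref{cluster}, every $p$ either lies in $U$ or satisfies $p^n\to0$. Suppose that for each $p$, one of $p$ and $\bar p$ lies in $U$. Then $\{p:\bar p\notin U\}$ is an open neighborhood of $1$ contained in $U$. Translating it shows that $U$ is open, which contradicts connectedness since $0\notin U$. Hence (a) applies. As $\Delta_2^I$ has $2^{|I|}$ idempotents, $I$ is a singleton.
\end{proof}

Compactness, connectedness and the condition on idempotents are all needed in (b). This is shown by $D_\R$, by $D_{\Z_p}$, and by the scale $([0,1],\max,\cdot)$, respectively.

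\begin{cor}\label{three}
The theory $G$ of Example~\ref{G} is initial among compact theories with dice. In a compact theory with dice and with $0\neq1$, the closed subtheory generated by the dice is $\Delta$, $H^+$ or $G$.
\end{cor}

\begin{proof}
By Theorem~\ref{embed}, we have $T\subseteq D_K\times\Delta^I$ with $K$ a scale. Consider the morphism $G\to D_K\times\Delta^I$ given by $(C,\mu)\mapsto(1_C,(\mu)_{i\in I})$. The pairs $(\supp\mu,\mu)$ with rational $\mu$ are the pushforwards of dice, and they are dense in $G$. Hence the morphism lands in $T$, and it is the only morphism $G\to T$. Its image is $\Delta$ if $K=0$, is $H^+$ if $I=\varnothing$, and is $G$ otherwise.
\end{proof}

\section{Monads on $\cat{CHaus}$}\label{sec:chaus}

The passage from finite sets to compact spaces by limits and quotients is familiar from Shchepin's theory of normal functors \cite{shchepin}. The two conditions below are weak forms of his continuity and of his epimorphicity and bicommutativity. We disregard the empty space, since $T\varnothing=\varnothing$ unless $T2$ is a point. We write $P$ for the Radon monad and $\E$ for the multiplication of a monad.

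\subsection{Extension from finite spaces}

\begin{deph}
Let $T$ be an endofunctor of $\cat{CHaus}$.
\begin{enumerate}
\item $T$ satisfies \emph{Kolmogorov extension} if, for every Stone space $Z$, the space $TZ$ is the limit of the $TF$ over the finite quotients $F$ of $Z$.
\item $T$ \emph{has couplings} if, for every surjection $Y\to X$, the map $TY\to TX$ is surjective, and any two elements of $TY$ with the same image are the marginals of an element of $T(Y\times_XY)$.
\end{enumerate}
\end{deph}

\begin{eg}
The Radon monad satisfies Kolmogorov extension and preserves surjections. To see that it has couplings, let $\mu,\nu\in PY$ have the same image. If $a,b\in C(Y)$ satisfy $a(y)+b(y')\ge0$ on $Y\times_XY$, then their fiberwise minima are lower semicontinuous functions on $X$ with nonnegative sum. Hence $\int a\,d\mu+\int b\,d\nu\ge0$, and the Hahn--Banach theorem gives a coupling.

The monad $H^+$ of nonempty closed sets with the Vietoris topology also has both properties, with $C\times_XD$ as a coupling of $C$ and $D$. Since the support is a lower semicontinuous morphism of monads \cite[Section~5]{fpr},
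\[
 GX:=\{(C,\mu)\in H^+X\times PX:\supp\mu\subseteq C\}
\]
is a closed commutative submonad of $H^+\times P$. It inherits both properties, because every coupling of measures on $C$ and $D$ is concentrated on $C\times D$.
\end{eg}

An element of $TX$ is \emph{finitely supported} if it is a pushforward from a finite space.

\begin{lemma}\label{extend}
Let $T$ and $T'$ be functors satisfying Kolmogorov extension, and suppose that $T$ has couplings. Then the finitely supported elements are dense in every $TX$. Every natural transformation $T\to T'$ on finite spaces extends uniquely to $\cat{CHaus}$. If $T$ and $T'$ are commutative affine monads, then a morphism of their theories extends to a morphism of monads.
\end{lemma}

\begin{proof}
Density holds for a Stone space, since each of its finite quotients has a section. It holds for every $X$, since there is a surjection $Z\to X$ from a Stone space.

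The transformation extends to Stone spaces by taking limits. As $Z\times_XZ$ is a Stone space and $T$ has couplings, the map $TZ\to T'Z\to T'X$ is constant on the fibers of $TZ\to TX$. So it descends to a continuous map $TX\to T'X$. On finitely supported elements this map is given by the original transformation, and density yields naturality and uniqueness.

For a morphism of theories, compatibility with $\E$ holds on those elements of $TTX$ that are supported on finitely many finitely supported elements of $TX$. These are dense, because the strength makes a finitely supported element depend continuously on its supporting points.
\end{proof}

\subsection{The structure of compact monads}

\begin{thm}\label{mainmonad}
Let $T$ be a commutative affine monad on $\cat{CHaus}$ which satisfies Kolmogorov extension and has couplings. Let $I$ be the set of real points of its theory. There are a quotient monad $\Pi$ with non-archimedean theory, and nonempty closed sets $\sigma_i(\kappa)\subseteq X$ for $i\in I$ and $\kappa\in\Pi X$, such that $T$ is isomorphic to the submonad of $\Pi\times P^I$ given by
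\[
 X\longmapsto\bigl\{(\kappa,(\mu_i))\in\Pi X\times(PX)^I:\supp\mu_i\subseteq\sigma_i(\kappa)\text{ for all }i\bigr\}.
\]
On finite spaces this is the decomposition of Theorem~\ref{main}.
\end{thm}

\begin{proof}
By Lemma~\ref{extend}, the real points extend to morphisms of monads $\chi_i:T\to P$. We use the operations $g_i$ and $*$ from the proof of Theorem~\ref{main}.

\emph{The monad $\Pi$.} Formula \eqref{sim} defines a closed equivalence relation $W$ on each $TX$, preserved by pushforwards and by the operations of the theory. Let $\pi:TX\to\Pi X$ be the quotient. If $\xi,\xi'\in TTX$ have the same image in $T\Pi X$, then they are the marginals of an element of $TW$. It follows that $\E\xi\sim\E\xi'$: this is clear for finitely supported elements of $TW$, and extends to all of them by density.

Suppose more generally that the images of $\xi$ and $\xi'$ in $T\Pi X$ are equivalent. Applying the previous observation to $\xi*\xi'$ and $\xi'$ gives $\E\xi*\E\xi'\sim\E\xi'$. In a band, $s*t\sim t$ implies $s*t=t$. Together with the symmetric statement, this gives $\E\xi\sim\E\xi'$. Hence $\E$ descends to $\Pi\Pi X\to\Pi X$. The monad laws descend too, since $T$ preserves surjections.

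\emph{Overwriting.} Let $X$ be finite and $(C,\mu)\in GX$. There is $u\in TX$ with $\chi_i(u)=\mu$ and $\rho_i(u)=1_C$. Indeed, take $u=g_i(u',u'')$ with $u',u''\in TC$, where $\chi_i(u')=\mu$ and $\chi_i(u'')$ has full support. Put
\[
 w_i(C,\mu;t):=g_i(u,t).
\]
By Proposition~\ref{local}(a), this does not depend on $u$. It is natural, and it is continuous because its graph is compact. Lemma~\ref{extend} extends it to a natural transformation $w_i:G\times T\to T$. We claim the following for all $X$.
\begin{enumerate}[label=(\roman*)]
\item The $i$-th coordinate of $w_i(C,\mu;t)$ is $\mu$, and its $j$-th coordinate is $\chi_j(t)$ for $j\ne i$.
\item The class of $w_i(C,\mu;t)$ depends only on $C$ and on $\kappa=\pi(t)$. Denoting it by $\kappa\oplus_iC$, we have $(\kappa\oplus_iC)\oplus_iD=\kappa\oplus_i(C\cup D)$.
\item If $\mu=\chi_i(t)$, then $w_i(\supp\mu,\mu;t)=t$.
\end{enumerate}
For finite $X$, Proposition~\ref{local} gives (i), and gives (iii) in the form $g_i(u,t)=g_i(g_i(u,t),t)=g_i(t,t)$. Associativity gives $w_i(D,\nu;w_i(C,\mu;t))=w_i(C\cup D,\nu;t)$, which implies (ii) by \eqref{overwrite}.

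For Stone spaces, the claims follow by passing to finite quotients. For general $X$, we lift the data along a surjection from a Stone space $Z$. In (iii), both steps use naturality of the support. In (ii), we lift $C$ to its preimage. A pair $s\sim t$ has equivalent lifts: if $\tilde s,\tilde t$ are arbitrary lifts, take $\tilde t*\tilde s$ and $\tilde t*\tilde s*\tilde t$.

\emph{The image.} The operation $\oplus_i$ is continuous, being induced by $w_i$ on a compact quotient. Define the closed set
\[
 \sigma_i(\kappa):=\{x\in X:\kappa\oplus_i\{x\}=\kappa\}.
\]
By (ii) and approximation by finite subsets, $\kappa\oplus_iC=\kappa$ if and only if $C\subseteq\sigma_i(\kappa)$. So (iii) gives $\supp\chi_i(t)\subseteq\sigma_i(\pi t)$. Conversely, suppose that $\supp\mu_i\subseteq\sigma_i(\kappa)$ for all $i$. The maps $w_i(\supp\mu_i,\mu_i;-)$ let us prescribe finitely many coordinates within the class $\kappa$, and compactness lets us prescribe all of them.

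\emph{Injectivity.} Let $s\sim t$ have the same coordinates $\mu_i$. Choose equivalent lifts $\tilde s,\tilde t\in TZ$, and lift each $(\supp\mu_i,\mu_i)$ to $(C_i,\nu_i)\in GZ$. For finite $F\subseteq I$, apply the maps $w_i(C_i,\nu_i;-)$ with $i\in F$ to both lifts. The resulting elements are equivalent and have equal coordinates in $F$. By (iii), they are still lifts of $s$ and $t$. A cluster point of this net of pairs consists of equivalent lifts all of whose coordinates agree. By Theorem~\ref{main}, these lifts agree on every finite quotient of $Z$. Hence they are equal, and $s=t$.
\end{proof}

\subsection{The Radon monad and the graph of the support}

\begin{cor}
A commutative affine monad $T$ on $\cat{CHaus}$ is isomorphic to the Radon monad if and only if it preserves surjections, satisfies Kolmogorov extension, and $T2$ is connected with exactly two idempotents.
\end{cor}

\begin{proof}
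The conditions are necessary. Conversely, Theorem~\ref{char} and Lemma~\ref{extend} give a morphism of monads $\theta:P\to T$ which is bijective on Stone spaces, and hence surjective on all spaces. Suppose that $\theta\mu=\theta\nu$. Taking Kleisli extensions of the continuous maps $h:X\to[0,1]=P2\cong T2$ gives $\int h\,d\mu=\int h\,d\nu$ for all $h$. Hence $\mu=\nu$.
\end{proof}

Corollary~\ref{three} and Lemma~\ref{extend} give a universal property to the support morphism of \cite{fpr}.

\begin{cor}
The monad $G$ is initial among commutative affine monads on $\cat{CHaus}$ that have dice and satisfy Kolmogorov extension.
\end{cor}

\section{The monad of continuous valuations on $\cat{Top}$}\label{sec:top}

In \cite{fpr}, the term ``probability monad'' is used informally, and the monads constructed there are proposed as the most general ones in the literature. Theorem~\ref{char} suggests a definition under which maximality can be proven. Let $V_1\subseteq V$ be the submonad of continuous valuations of total mass one.

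\begin{deph}[Probability monad]
A \emph{probability monad} on $\cat{Top}$ is a commutative affine monad $T$ with the following properties.
\begin{enumerate}
\item It sends finite discrete spaces to compact Hausdorff spaces.
\item The space $T2$ is connected and has exactly two idempotents.
\item It preserves surjections and subspace embeddings between finite spaces.
\end{enumerate}
\end{deph}

Both $V_1$ and the monad of $\tau$-smooth probability measures are examples. They preserve embeddings by \cite[Sections~3.2 and~4.3]{fpr}, and on a finite space their elements are mixtures of points.

Let $T$ be a probability monad. Its theory is $\Delta$, so we can form mixtures in every $TX$. By (c), every element of $TF$ is a mixture of points when $F$ is finite. Let $S=\{0\le1\}$ be the Sierpi\'nski space.

\begin{lemma}\label{TS}
The map $r\mapsto[r]:=r\delta_1+(1-r)\delta_0$ is a homeomorphism from $[0,1]$ with the upper topology to $TS$.
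\end{lemma}

\begin{proof}
The map is surjective and continuous for the Euclidean topology. It is monotone for the specialization preorder, because mixing is continuous. So the preimage of an open set is $\varnothing$, $[0,1]$, or of the form $(c,1]$. It suffices to show that every $c\in(0,1)$ occurs.

The points $a=(1,0)$ and $b=(0,1)$ form a discrete subspace of $S\times S$. By (c), some open $W\subseteq T(S\times S)$ contains $r\delta_a+(1-r)\delta_b$ exactly when $r>1/2$. The map $x\mapsto(x,0)$ sends $[r]$ to
\[
 r\delta_a+(1-r)\delta_{(0,0)}\;\le\; r\delta_a+(1-r)\delta_b.
\]
The preimage of $W$ therefore contains $[1]$ but not $[1/2]$, so some $c_0\in[1/2,1)$ occurs. Given $c\in(0,1)$, choose a strictly increasing affine map $\varphi:[0,1]\to[0,1]$ with $\varphi(c)=c_0$. It is induced by the Kleisli extension of the continuous map $x\mapsto[\varphi(x)]$ on $S$. Taking preimages shows that $c$ occurs.
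\end{proof}

\begin{thm}
The monad $V_1$ is the terminal probability monad on $\cat{Top}$.
\end{thm}

\begin{proof}
Regard an open set $U\subseteq X$ as a map $X\to S$. For $t\in TX$, put
\[
 \nu_t(U):=(TU)(t)\in TS=[0,1].
\]
Affineness gives $\nu_t(\varnothing)=0$ and $\nu_t(X)=1$. Modularity for a pair of open sets can be checked after pushing $t$ forward to $S\times S$, where it becomes a mixture of points.

For Scott continuity, let $(U_\lambda)_{\lambda\in\Lambda}$ be an increasing net of open sets with union $U_\infty$. Adjoin a top element $\infty$ to $\Lambda$, and take as open sets all upper sets other than $\{\infty\}$. The set $\{(\lambda,x):x\in U_\lambda\}$ is open in the product with $X$. By the strength, $\lambda\mapsto\nu_t(U_\lambda)$ is continuous, and hence $\nu_t(U_\infty)=\sup_{\lambda\in\Lambda}\nu_t(U_\lambda)$.

We obtain a natural map $t\mapsto\nu_t$ from $TX$ to $V_1X$, which preserves the unit. It is continuous because evaluations on open sets generate the topology of $V_1X$ \cite[Section~3.1]{fpr}.

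Write $h^\dagger$ for the Kleisli extension of $h$. We claim that $h^\dagger(t)=\int h\,d\nu_t$ for every continuous $h:X\to TS$. If $h$ takes finitely many values, this can be checked on a finite space, where it is clear. In general, $h$ lies between the lower semicontinuous functions $\max(\lceil nh\rceil-1,0)/n$ and $\lceil nh\rceil/n$. A pair $h\le h'$ is a continuous map $S\times X\to TS$, so the strength makes $h\mapsto h^\dagger(t)$ monotone. The claim follows as $n\to\infty$.

For continuous $\varphi:X\to TY$ and open $U\subseteq Y$, we now have
\[
 \nu_{\varphi^\dagger(t)}(U)=(TU\circ\varphi)^\dagger(t)=\int\nu_{\varphi(x)}(U)\,d\nu_t(x).
\]
Hence $t\mapsto\nu_t$ is a morphism of monads.

Any morphism $T\to V_1$ preserves the fair coin, and therefore restricts to the identity of $\Delta$. By surjectivity of $T2\to TS$ it is determined on $S$, and by naturality on every space.
\end{proof}

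In particular, suppose that each $TX$ is a $T_0$ space whose topology is generated by the maps $TU:TX\to TS$. Then the probability monad $T$ is a submonad of $V_1$.

\appendix

\section{Compact semigroups and ordered spaces}\label{app}

We recall three classical facts. The first is a basic result on compact semigroups \cite{hm}.

\begin{lemma}\label{cluster}
Let $M$ be a compact commutative monoid.
\begin{enumerate}
\item For every $a\in M$, the cluster points of $(a^n)$ form a closed subgroup, which is stable under multiplication by $a$. Its identity need not be that of $M$.
\item There is a least idempotent $g$, in the sense that $gh=g$ for all idempotents $h$. For every $a\in M$, the powers of $ga$ cluster at $g$, and $a'a=g$ for some $a'\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cluster points form a nonempty closed subsemigroup $\Gamma$ with $a\Gamma=\Gamma$. Hence $a^n\Gamma=\Gamma$ for all $n$, and by compactness $b\Gamma=\Gamma$ for all $b\in\Gamma$. So $\Gamma$ is a group.

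The idempotents form a compact semilattice, whose closed principal ideals have the finite intersection property. This gives $g$. The identity of the cluster group of $ga$ is an idempotent multiple of $g$, and so equals $g$. That group contains $ga$, and we take $a'$ to be its inverse there.
\end{proof}

\begin{lemma}[{\cite[Section~VI-1]{clad}}]\label{pospace}
In a compact space with a closed partial order, increasing nets converge to their suprema and decreasing nets to their infima. Every nonempty closed subset has a maximal element.
\end{lemma}

\begin{thm}[Papert Strauss \cite{strauss}, see also \cite{bh}]\label{strauss}
Every compact Hausdorff topological Boolean algebra is isomorphic to a powerset algebra.
\end{thm}

\end{document}
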